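\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ot}{\otimes}
\newcommand{\s}{\sigma}
\newcommand{\Note}{\medskip\noindent{\bf Note:} }

\title{Conserved Currents in Braided Tensor Categories\\
and the Yang-Baxter Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Boltzmann weights which are determined by a conserved current
and its tensor product graph satisfy the Yang-Baxter equation, in every
semisimple ribbon category. This answers a question of Fendley. We also give
a version for tensor squares with multiplicities, and a converse.
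\end{abstract}

\section{Introduction}

Solvable vertex, height and loop models, and the spin and anyon chains derived
from them, rest on solutions of the Yang-Baxter equation. In braid form it reads
\begin{equation}\label{YB}
R_{12}(u)R_{23}(uv)R_{12}(v)=R_{23}(v)R_{12}(uv)R_{23}(u).
\end{equation}
Here $R(u)$ is an endomorphism of a tensor square $X\ot X$, and both sides act
on $X\ot X\ot X$. The equation is cubic and heavily overdetermined, and in
practice one tries to replace it by a linear one.

When $X$ is a module over a quantum affine algebra, the linear substitute is
Jimbo's intertwining equation \cite{Jim86}. For a multiplicity free tensor
square it reduces to a recursion along the edges of the tensor product graph
\cite{Mac91,Zha91}. Delius, Gould and Zhang \cite{Del96} carried this method
over to twisted algebras. Their work shows that the tensor operator which
defines the edges need not lie in the adjoint representation, and that the
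recursion keeps its form when this operator is changed.

A second linear condition arose in the study of scaling limits. One asks that a
fractional-spin observable be discretely holomorphic. In one model after
another, the weights selected by this requirement turned out to solve
\eqref{YB} \cite{Ikh09}. The question of why this happens is raised in
\cite{Car09,Smi10}. Alam and Batchelor \cite{Ala12,Ala14} derived \eqref{YB}
from holomorphicity for $Z_N$ models and for certain loop models. For the dense
and dilute loop models, Ikhlef, Weston, Wheeler and Zinn-Justin \cite{Ikh13}
identified the observables with the quantum group currents of Bernard and
Felder \cite{Ber91}.

Fendley \cite{Fen21} put the question in a general form. He constructed the
currents from the data of an arbitrary braided tensor category and reduced
their conservation to a recursion on a tensor product graph. He left open
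whether the resulting weights always satisfy \eqref{YB}. To our knowledge the
implication has been established only in particular models and in the presence
of a quantum affine algebra. (For recent work on integrable anyon chains see
\cite{Bla26}, and for an integrability criterion of a different kind see
\cite{San26}.) The answer matters for Jones's Baxterization problem
\cite{Jon90}, since it decides whether a finite computation with fusion data is
enough to produce a solution.

We show that the answer is yes whenever the recursion determines the weights,
that is, whenever the graph is connected. Jimbo's proof cannot be copied. It
uses the irreducibility of a triple tensor product, and the corresponding
statement for a single current is false already for the Ising category. Our
starting point is that the recursion of \cite{Del96} is unchanged when the
spectral parameter and the braiding eigenvalues are inverted together. The
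weights therefore conserve a second, mirror image current. When one spectral
parameter becomes large, the two currents concentrate on complementary sets of
strands, and together they leave no room for a violation of \eqref{YB}.

Section \ref{seccat} fixes the categorical setting. In section \ref{seccur} we
write down the conservation laws and prove a criterion that allows
multiplicities. Section \ref{secgraph} treats the tensor product graph, the
converse and two examples. The results are:
\[
\begin{array}{|l|l|l|}
\hline
X\ot X & \text{statement} & \\
\hline
\text{arbitrary} & \text{criteria for conservation}\Rightarrow\eqref{YB}
 & \text{Theorem \ref{thmgen}}\\
\text{multiplicity free} & \text{connected consistent graph}\Rightarrow\eqref{YB}
 & \text{Theorem \ref{thmgraph}}\\
\text{multiplicity free} & \text{Baxterization}\Rightarrow\text{conservation}
 & \text{Theorem \ref{thmconv}}\\
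\hline
\end{array}
\]
A lemma on duality and the calculations for the examples are placed in the
appendices.

\section{Ribbon categories and vertices\label{seccat}}

We use \cite{Eti15} as a reference for tensor categories. Let $\cat$ be a
strict semisimple $\CC$-linear ribbon category with simple unit $\one$, in which
every object is a finite sum of simple objects and all morphism spaces are
finite dimensional. We do not assume that $\cat$ is unitary or that it has
finitely many simple objects. The braiding is $c_{Y,Z}:Y\ot Z\to Z\ot Y$.

Fix an object $X\neq0$ and put
\[
E_n=\End(X^{\ot n}),\qquad \s=c_{X,X}\in E_2 .
\]
For $A\in E_2$ we write $A_{12}=A\ot1_X$ and $A_{23}=1_X\ot A$. Naturality of
the braiding gives
\begin{equation}\label{nat}
\s_{12}\s_{23}A_{12}=A_{23}\s_{12}\s_{23},\qquad
\s_{23}\s_{12}A_{23}=A_{12}\s_{23}\s_{12}.
\end{equation}
Tensoring with $1_X$ is injective on morphisms. If $X$ is simple, its quantum
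dimension is nonzero, and the partial trace over the third factor shows that
\begin{equation}\label{trace}
A_{12}=B_{23}\quad\Longrightarrow\quad A\text{ is a scalar}
\qquad(A,B\in E_2).
\end{equation}

By a {\em vertex} we mean a morphism
\[
J:X\to X\ot\phi,
\]
where $\phi$ is any object. It is the categorical form of a tensor operator on
$X$. The $\phi$-line which it emits will be moved across $X$ by
\[
\chi=c_{X,\phi}^{-1}:\phi\ot X\to X\ot\phi .
\]
For a morphism $A:Y\ot X\to Y'\ot X$ we define its commutator with $J$ by
\begin{equation}\label{ddef}
dA=(A\ot1_\phi)(1_Y\ot J)-(1_{Y'}\ot J)A .
\end{equation}
Two properties of a vertex will be needed. In both, $Y$ and $Y'$ range over all
objects.
\begin{itemize}
\item $J$ is {\em irreducible} if $dA=0$ implies $A=B\ot1_X$ for some
$B:Y\to Y'$.
\item $J$ is {\em non-exact} if $dA=(1_{Y'}\ot\chi)(g\ot1_X)$, with
$g:Y\to Y'\ot\phi$, implies $g=0$.
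\end{itemize}
The second property says that $J$ has no canonically conjugate partner.

Both properties can be tested by finite linear algebra. For a simple object $S$
let
\[
d_S:\Hom(S\ot X,X)\to\Hom(S\ot X,X\ot\phi)
\]
be the map \eqref{ddef} with $Y=S$ and $Y'=\one$. The following lemma is proved
in appendix \ref{appdual}.

\begin{lemma}\label{lem}
{\rm(i)} $J$ is irreducible if and only if $\ker d_\one=\CC1_X$ and
$\ker d_S=0$ for all simple $S\not\cong\one$.

{\rm(ii)} $J$ is non-exact if and only if $\chi(f\ot1_X)$ lies outside the image
of $d_S$ for every simple $S$ and every nonzero $f:S\to\phi$.

{\rm(iii)} If the only $A\in E_2$ with $dA=0$ are the scalars, then $J$ is
irreducible.
\end{lemma}

Since these conditions are linear, they persist when the morphism spaces are
tensored with a field of rational functions.

\section{Conserved currents\label{seccur}}

Let $J$ be a vertex. On $n$ strands we let $J$ act on the $i$-th strand and move
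the $\phi$-line to the right:
\[
J_i=\bigl(1_{X^{\ot i}}\ot c^{-1}_{X^{\ot(n-i)},\phi}\bigr)
\bigl(1_{X^{\ot(i-1)}}\ot J\ot1_{X^{\ot(n-i)}}\bigr)
:X^{\ot n}\to X^{\ot n}\ot\phi .
\]
For a second vertex $K:X\to X\ot\psi$ we define $K_i$ in the same way but with
the opposite crossing $c_{\psi,X^{\ot(n-i)}}$. For $A\in E_n$ we abbreviate
$(A\ot1_\phi)J_i$ to $AJ_i$, so that the commutator $[A,J_i]$ makes sense, and
similarly for $K_i$. In particular $[A,J_n]=dA$. On two strands naturality gives
\begin{equation}\label{conj}
J_1=\s J_2\s^{-1},\qquad K_1=\s^{-1}K_2\s .
\end{equation}

We say that $R(u)\in E_2\ot\CC(u)$ {\em conserves the current} $J$ if
\begin{equation}\label{H}
R(u)\,(uJ_1+J_2)=(J_1+uJ_2)\,R(u),
\end{equation}
and that it {\em conserves the mirror current} $K$ if
\begin{equation}\label{M}
R(u)\,(u^{-1}K_1+K_2)=(K_1+u^{-1}K_2)\,R(u).
\end{equation}
Equation \eqref{H} is the conserved-current relation of \cite{Ber91,Fen21}, with
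a multiplicative spectral parameter. Its four terms are the values of the
current on the four sides of a plaquette. In the language of \cite{Ikh09,Ikh13},
\eqref{H} and \eqref{M} express discrete holomorphicity and antiholomorphicity.
We call $R$ {\em regular} if $R(1)=1$.

On three strands put
\[
J(u_1,u_2,u_3)=\sum_{i=1}^3u_iJ_i,\qquad
K(u_1,u_2,u_3)=\sum_{i=1}^3u_i^{-1}K_i .
\]
The morphism $R_{12}$ commutes with $J_3$ because they act on different strands,
and $R_{23}$ commutes with $J_1$ by naturality of $c_{X\ot X,\phi}$. Hence
\eqref{H} implies
\begin{equation}\label{three}
\begin{aligned}
R_{12}(u_1/u_2)\,J(u_1,u_2,u_3)&=J(u_2,u_1,u_3)\,R_{12}(u_1/u_2),\\
R_{23}(u_2/u_3)\,J(u_1,u_2,u_3)&=J(u_1,u_3,u_2)\,R_{23}(u_2/u_3).
\end{aligned}
\end{equation}
In the same way \eqref{M} implies these relations with $K$ in place of $J$.

\begin{theorem}\label{thmgen}
Let $J$ be an irreducible vertex, and let $R(u)$ be an invertible solution of
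\eqref{H} with $R(0)=\s$ or $R(1)=1$. Assume one of the following.
\begin{itemize}
\item[{\rm(a)}] $J$ is non-exact.
\item[{\rm(b)}] For some vertex $K$, the solutions of \eqref{M} are exactly the
multiples of $R(u)$ by scalar functions.
\end{itemize}
Then $R(u)$ satisfies the Yang-Baxter equation \eqref{YB}.
\end{theorem}

\begin{proof}
As in \cite{Jim86}, we study the quotient of the two sides of \eqref{YB},
\[
T=\bigl(R_{23}(v)R_{12}(uv)R_{23}(u)\bigr)^{-1}R_{12}(u)R_{23}(uv)R_{12}(v)
\in E_3\ot\CC(u,v).
\]
By \eqref{three}, each side of \eqref{YB} intertwines $J(uv,u,1)$ with
$J(1,u,uv)$. Therefore
\begin{equation}\label{TJ}
[T,\;J_3+u(vJ_1+J_2)]=0 .
\end{equation}
In case (b) the same reasoning applies to $u\,K(uv,u,1)$ and gives
\begin{equation}\label{TK}
[T,\;v^{-1}K_1+K_2+uK_3]=0 .
\end{equation}

We claim that $T$ is a scalar function. Suppose not. Choose a linear form $\ell$
on $E_3$ with $\ell(1)=1$, and expand
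\[
T-\ell(T)=u^mT_m+u^{m+1}T_{m+1}+\cdots,\qquad T_j\in E_3\ot\CC(v),\quad T_m\neq0 .
\]
Since $\ell(T_m)=0$, the coefficient $T_m$ is not a scalar. The coefficient of
$u^m$ in \eqref{TJ} says $dT_m=0$. By irreducibility,
\[
T_m=B\ot1_X,\qquad B\in E_2\ot\CC(v)\ \text{ not a scalar}.
\]

{\em Case} (b). The coefficient of $u^m$ in \eqref{TK} says
\[
(1_{X\ot X}\ot c_{\psi,X})\bigl([B,v^{-1}K_1+K_2]\ot1_X\bigr)=0,
\]
where the commutator is taken on two strands. The crossing is invertible, so
$B$ commutes with $v^{-1}K_1+K_2$. Then $R(v)B(v)$ solves \eqref{M}, and $B$ is
a scalar by hypothesis. This is a contradiction.

{\em Case} (a). The coefficient of $u^{m+1}$ in \eqref{TJ} says
\[
dT_{m+1}+(1_{X\ot X}\ot\chi)\bigl([B,vJ_1+J_2]\ot1_X\bigr)=0 .
\]
Non-exactness gives $[B,J_2+vJ_1]=0$. We now repeat the argument on two strands.
After subtracting a scalar function from $B$, we may write
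$B=v^pB_p+v^{p+1}B_{p+1}+\cdots$ with $B_p\in E_2$ not a scalar. The lowest
order gives $dB_p=0$, so $B_p=a\ot1_X$ with $a\in E_1$. The next order gives
\[
dB_{p+1}+(1_X\ot\chi)\bigl([a,J]\ot1_X\bigr)=0 ,
\]
so $[a,J]=0$ by non-exactness. Irreducibility with $Y=Y'=\one$ makes $a$ a
scalar, again a contradiction.

Thus $T$ is a scalar. Let $E_3$ act on itself by left multiplication, and put
$N=\dim E_3$. By \eqref{nat}, $R_{12}(x)$ and $R_{23}(x)$ are conjugate, so they
have the same determinant. Hence $T^N=1$, and the rational function $T$ is
constant. Evaluating at $u=v=0$ if $R(0)=\s$, or at $u=v=1$ if $R(1)=1$, gives
$T=1$.
\end{proof}

\Note If $X$ is simple and $J$ is irreducible, the invertibility and the
normalization are automatic. By \eqref{H} and \eqref{conj}, the leading
coefficient $R_0$ at $u=0$ of a nonzero solution satisfies $d(\s^{-1}R_0)=0$.
So $R_0$ is a multiple of $\s$.

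\Note Equation \eqref{TJ} alone does not force $T$ to be a scalar. In the Ising
category take $X\ot X=\one\oplus\phi$ and an isomorphism $J:X\to X\ot\phi$. Then
$X^{\ot3}\cong X\oplus X$, the algebra $E_3$ consists of $2\times2$ matrices, and
$J(u_1,u_2,u_3)$ is represented by a single such matrix. Its commutant has
dimension at least two. This case is covered by Theorem \ref{thmgraph} below,
which goes through (b). When $X\ot X$ has multiplicities and neither (a) nor (b)
holds, we do not know whether \eqref{YB} follows.

\section{Solutions from the tensor product graph\label{secgraph}}

Except in section \ref{secdilute}, we now assume that
\[
X\ot X=\bigoplus_\nu\nu
\]
is a sum of pairwise non-isomorphic simple objects. This is the setting of the
graph method in \cite{Del96,Fen21}. It forces $X$ to be simple. The algebra
$E_2$ is commutative and is spanned by the projectors $P_\nu$, so we may write
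\[
\s=\sum_\nu b_\nu P_\nu,\qquad R(u)=\sum_\nu\rho_\nu(u)P_\nu .
\]

The {\bf tensor product graph} $G_J$ of a vertex $J$ has the summands $\nu$ as
its nodes. Two nodes $\nu\neq\nu'$ are joined when $P_\nu J_2P_{\nu'}\neq0$ or
$P_{\nu'}J_2P_\nu\neq0$. By \eqref{conj},
\[
P_\nu J_1P_{\nu'}=\frac{b_\nu}{b_{\nu'}}\,P_\nu J_2P_{\nu'} .
\]
We insert this into the blocks of \eqref{H}. The diagonal blocks hold
identically. The others show that \eqref{H} is equivalent to
\begin{equation}\label{rec}
\rho_\nu(u)=\frac{b_\nu+u\,b_{\nu'}}{u\,b_\nu+b_{\nu'}}\;\rho_{\nu'}(u)
\qquad\text{for every edge }\{\nu,\nu'\}\text{ of }G_J .
\end{equation}
This relation is symmetric in $\nu$ and $\nu'$. For modules over a quantum group
the $b_\nu$ are proportional to $\epsilon_\nu q^{C(\nu)/2}$, with
$\epsilon_\nu$ the parity and $C(\nu)$ the Casimir eigenvalue, and \eqref{rec}
is the recursion of \cite{Del96}. In a general category it is the recursion of
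\cite{Fen21}.

We call $G_J$ {\em consistent} if the factors in \eqref{rec} multiply to $1$
around every closed loop. Every tree is consistent.

\subsection{The Yang-Baxter equation}

\begin{theorem}\label{thmgraph}
Let $X\ot X$ be multiplicity free and let $J$ be any vertex.

{\rm(i)} If $G_J$ is connected, then \eqref{H} has a nonzero solution if and only
if $G_J$ is consistent. In that case there is a solution $R^J(u)$ with
$R^J(0)=\s$, every solution is a scalar function times $R^J(u)$, and every
solution satisfies the Yang-Baxter equation.

{\rm(ii)} If $G_J$ is disconnected and \eqref{H} has a regular solution, then it
has a regular solution which violates the Yang-Baxter equation.
\end{theorem}

\begin{proof}
(i) Existence and uniqueness follow from \eqref{rec}. The factors in \eqref{rec}
are nonzero rational functions with value $b_\nu/b_{\nu'}$ at $u=0$. So a
nonzero solution is invertible and can be scaled to satisfy $R(0)=\s$. Since
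\eqref{YB} is insensitive to scalar factors, it remains to check the other
hypotheses of Theorem \ref{thmgen}.

An element $A=\sum a_\nu P_\nu$ satisfies $[A,J_2]=0$ exactly when
$a_\nu=a_{\nu'}$ along every edge. As $G_J$ is connected, $A$ is then a scalar.
By Lemma \ref{lem}(iii), $J$ is irreducible.

For the mirror current we take the same vertex, $K=J$, so that $K_2=J_2$. By
\eqref{conj},
\[
\s^{-1}J_1\s=K_2,\qquad \s^{-1}J_2\s=K_1 .
\]
Every element of $E_2$ commutes with $\s$. Conjugating \eqref{H} by $\s$
therefore turns it into the equivalent equation
\[
R(u)\,(uK_2+K_1)=(K_2+uK_1)\,R(u),
\]
which is \eqref{M} multiplied by $u$. Thus \eqref{H} and \eqref{M} have the same
solutions, and hypothesis (b) holds.

(ii) If a regular $R$ satisfies \eqref{YB}, then setting $v=u^{-1}$ and using
\eqref{trace} shows that $R(u)R(u^{-1})$ is a nonzero scalar function. Let $P$ be
the sum of the $P_\nu$ over one connected component. Together with $R(u)$, the
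product $R(u)(1+(u-1)^2P)$ is a regular solution of \eqref{H}. If both satisfied
\eqref{YB}, then
\[
\bigl(1+(u-1)^2P\bigr)\bigl(1+(u^{-1}-1)^2P\bigr)
\]
would be a scalar. This is false because $P\neq0,1$.
\end{proof}

\Note Even for quantum groups the theorem removes a hypothesis. In
\cite{Zha91,Del96} one first shows that the module extends to a quantum affine
algebra, and \eqref{YB} then comes from the universal R-matrix. For the tensor
square, Theorem \ref{thmgraph} needs only the graph. No Serre relations are
involved.

\subsection{The converse}

A {\em Baxterization} of $\s$ is a formal power series $R(u)\in E_2[[u]]$ with
$R(0)=\s$ which satisfies \eqref{YB}. We recover a current from it by expanding
\eqref{YB} in one spectral parameter. This is the familiar way of extracting
generators from an L-operator.

\begin{theorem}\label{thmconv}
Let $X\ot X$ be multiplicity free, and let $R(u)$ be a Baxterization which is not
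a scalar series times $\s$. Then there are an integer $k\geq1$, a simple object
$\phi$ and a vertex $J:X\to X\ot\phi$, such that $G_J$ has at least one edge and
\begin{equation}\label{Hk}
R(u)\,(u^kJ_1+J_2)=(J_1+u^kJ_2)\,R(u).
\end{equation}
\end{theorem}

\begin{proof}
Choose a linear form $\ell$ on $E_2$ with $\ell(1)=1$ and divide $R(u)$ by
$\ell(\s^{-1}R(u))$. Then $R(u)=\s(1+u^kr+\cdots)$, where $r$ is not a scalar.
The coefficient of $u^k$ in \eqref{YB} is
\[
(\s_{12}r_{12}\s_{23}+v^k\s_{12}\s_{23}r_{23})R_{12}(v)
=R_{23}(v)(v^k\s_{12}r_{12}\s_{23}+\s_{12}\s_{23}r_{23}).
\]
By \eqref{nat} we may put
\[
r'=\s_{23}^{-1}r_{12}\s_{23}=\s_{12}r_{23}\s_{12}^{-1}.
\]
Multiplying on the left by $(\s_{12}\s_{23})^{-1}$ and using \eqref{nat} again,
we obtain
\[
(r'+v^kr_{23})R_{12}(v)=R_{12}(v)(v^kr'+r_{23}).
\]
Now bend the incoming third strand upwards, that is, put
\[
J=(r\ot1_{X^*})(1_X\ot\mathrm{coev}_X):X\to X\ot(X\ot X^*).
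\]
This bijection takes $r_{23}$ to $J_2$ and, by \eqref{conj}, takes $r'$ to
$J_1$. So \eqref{Hk} holds with $\phi=X\ot X^*$.

If $G_J$ had no edge, $J_2$ would commute with $\s$, and so $r'=r_{23}$. Then
$r_{12}=\s_{23}r_{23}\s_{23}^{-1}=r_{23}$, and $r$ would be a scalar by
\eqref{trace}. Hence $G_J$ has an edge. Finally decompose $X\ot X^*$ into simple
objects. Each component of $J$ satisfies \eqref{Hk}, and at least one of them
has an edge.
\end{proof}

Recall that $X\ot X^*$ is an algebra in $\cat$. We call $X$ {\em primitive} if
this algebra has no unital subalgebras other than $\one$ and itself. For such
objects Theorems \ref{thmgraph} and \ref{thmconv} solve the Baxterization problem.

\begin{corollary}
Let $X$ be primitive with multiplicity free square. Up to scalar series, the
Baxterizations of $\s$ are $\s$ itself and the $R^J(u^k)$, where $k\geq1$ and $J$
is a vertex with simple $\phi$ whose graph is connected and consistent. There
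are only finitely many different $R^J$.
\end{corollary}

\begin{proof}
Under $\Hom(Y\ot X,X)=\Hom(Y,X\ot X^*)$, the map $d$ is composition with a
morphism $X\ot X^*\to X\ot\phi\ot X^*$. Let $Z$ be the kernel of that morphism.
If $A:Y\ot X\to X$ and $A':Y'\ot X\to X$ are annihilated by $d$, then so is
$A(1_Y\ot A')$. Hence $Z$ is a unital subalgebra.

If $Z=X\ot X^*$, then all $d_S$ vanish, so $d=0$ on $E_2$ and $G_J$ has no edge.
For the vertex of Theorem \ref{thmconv} we therefore have $Z=\one$, which means
that $J$ is irreducible. The commutant of $J_2$ in $E_2$ then consists of
scalars, so $G_J$ is connected. By \eqref{Hk}, the recursion \eqref{rec} holds
with $u^k$ in place of $u$ in its coefficient. Thus $G_J$ is consistent and
$R(u)$ is a multiple of $R^J(u^k)$.

Conversely, each $R^J(u^k)$ is a Baxterization by Theorem \ref{thmgraph}. Up to a
scalar, $R^J$ depends only on the graph $G_J$, and there are finitely many
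graphs on the given nodes.
\end{proof}

\subsection{R-matrices for $SU(2)$ at odd level\label{secsu}}

Let $\cat$ be the $SU(2)$ fusion category at level $2l+1$, and put
$q=e^{i\pi/(2l+3)}$. Take $X$ of spin $l/2$ and $\phi$ of spin $l$. There is one
nonzero vertex $J$ up to scale. The nodes are the spins $\nu=0,1,\dots,l$, and
$b_\nu$ is proportional to $(-1)^\nu q^{\nu(\nu+1)}$.

In appendix \ref{appex} we show that $\nu\neq\nu'$ are joined exactly when
$\nu+\nu'$ equals $l$ or $l+1$. The graph is therefore the path
\[
\nu_0=0\ \text{---}\ \nu_1=l\ \text{---}\ \nu_2=1\ \text{---}\ \nu_3=l-1
\ \text{---}\ \cdots\ \text{---}\ \nu_l ,
\]
and along it
\begin{equation}\label{ratio}
b_{\nu_m}/b_{\nu_{m-1}}=z^{\,l+1-m},\qquad z=(-1)^lq^{\,l+1}.
\end{equation}
By Theorem \ref{thmgraph},
\[
R(u)=\sum_{m=0}^l\ \prod_{j=l+1-m}^{l}\frac{z^j+u}{1+uz^j}\ P_{\nu_m}
\]
solves \eqref{YB} for every $l\geq1$.

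\Note The graph is a tree only because the fusion rules are truncated. The
eigenvalues have the same form as those of the $D^{(2)}_{l+1}$ spinor solution of
\cite{Del96}, and we do not claim that the model is new. The example shows that
\eqref{YB} can be proved without making any such identification.

\subsection{The dilute loop model\label{secdilute}}

Let $\cat$ be the Temperley-Lieb category with generator $\tau$, loop weight
$-\alpha^2-\alpha^{-2}$ and $c_{\tau,\tau}^{-1}=\alpha\,1+\alpha^{-1}e$. Here $e$
is the cup-cap diagram and $\alpha$ is not a root of unity. Take
\[
X=\one\oplus\tau,\qquad\phi=\tau .
\]
Let $J$ have as its components the identity $\tau\to\one\ot\tau$ and the cup
$\one\to\tau\ot\tau$. The square of $X$ has multiplicities, and $E_2$ is spanned
by the nine plaquettes of the dilute $O(n)$ model.

We check in appendix \ref{appex} that $J$ is irreducible and non-exact. By
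Theorem \ref{thmgen}(a), every regular solution of \eqref{H} satisfies
\eqref{YB}. For this model the conclusion is known \cite{Ikh09,Ala14}. Here it
follows from the single holomorphic current, without computing the weights.

\appendix

\section{Proof of Lemma \ref{lem}\label{appdual}}

For any object $W$ the map
$A\mapsto\hat A=(\mathrm{ev}_{Y'}\ot1_W)(1_{Y'^*}\ot A)$ is a bijection
\[
\Hom(Y\ot X,\,Y'\ot W)\to\Hom(Y'^*\ot Y\ot X,\,W).
\]
It involves only the leftmost outgoing factor. It therefore commutes with $d$,
takes $B\ot1_X$ to $\hat B\ot1_X$, and takes $(1_{Y'}\ot\chi)(g\ot1_X)$ to
$\chi(\hat g\ot1_X)$. Here $\hat B:Y'^*\ot Y\to\one$ and
$\hat g:Y'^*\ot Y\to\phi$ are defined by the same bending.

Write $Y'^*\ot Y=\bigoplus_aS_a$ with $S_a$ simple, and restrict $\hat A$ to each
$S_a\ot X$. Then $d$ becomes the direct sum of the maps $d_{S_a}$.

The morphisms $\hat B\ot1_X$ are those whose $a$-th component is a multiple of
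$1_X$ when $S_a\cong\one$ and is zero otherwise. This proves (i).

The morphism $\chi(\hat g\ot1_X)$ has components $\chi(f_a\ot1_X)$, where $f_a$ is
the restriction of $\hat g$ to $S_a$. This proves (ii).

For (iii) take $Y=Y'=X$, and let $m_S$ be the multiplicity of $S$ in
$X^*\ot X$. The hypothesis says
\[
\sum_S m_S\dim\ker d_S=1 .
\]
The term $S=\one$ already contributes at least $1$. If $\ker d_S\neq0$, then
$\Hom(S\ot X,X)\neq0$, so $S$ occurs in $X\ot X^*$. The braiding identifies this
object with $X^*\ot X$, so $m_S\geq1$. Hence $\ker d_\one$ is one-dimensional and
all other kernels vanish. Now apply (i). \qed

\section{Calculations for the examples\label{appex}}

\subsection{$SU(2)$ at level $2l+1$}

The block $P_\nu J_2P_{\nu'}$ can be nonzero only if $(\nu,\nu',l)$ is an
admissible triple. This means $\nu+\nu'\geq l$ and $\nu+\nu'+l\leq2l+1$, so that
$\nu+\nu'\in\{l,l+1\}$.

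For an admissible triple, the block is nonzero exactly when a certain
tetrahedral network is nonzero. Its four triads are
\[
(l/2,l/2,\nu),\quad(l/2,l/2,\nu'),\quad(l/2,l/2,l),\quad(\nu,\nu',l).
\]
By the formula of \cite{Kau94}, this network equals a nonzero product of quantum
factorials times
\[
\sum_{\max x_i\leq s\leq\min y_j}
\frac{(-1)^s[s+1]!}{\prod_i[s-x_i]!\,\prod_j[y_j-s]!},\qquad
[n]=\frac{q^n-q^{-n}}{q-q^{-1}} .
\]
The $x_i$ are the sums of the spins in the four triads, and the $y_j$ are the
sums around the three quadrilaterals:
\[
x=(l+\nu,\ l+\nu',\ 2l,\ l+\nu+\nu'),\qquad
y=(l+\nu+\nu',\ 2l+\nu,\ 2l+\nu').
\]
Only $s=l+\nu+\nu'$ contributes. This term is nonzero because $s+1<2l+3$. So all
the admissible edges are present.

To obtain \eqref{ratio}, put $j=l+1-m$. If $m=2a+1$, then $\nu_{m-1}=a$ and
$\nu_m=l-a$. The ratio is $(-1)^lq^{j(l+1)}$, which equals $z^j$ because
$j\equiv l$ modulo $2$. If $m=2a$, then $\nu_{m-1}=l+1-a$ and $\nu_m=a$. The ratio
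is $(-1)^jq^{-j(l+2)}=q^{j(l+1)}$, where we used $q^{2l+3}=-1$. This equals $z^j$
because $jl$ is even.

\subsection{The dilute loop model}

The simple objects $S$ with $\Hom(S\ot X,X)\neq0$ are $\one$, $\tau$ and the
second simple summand $\tau_2$ of $\tau\ot\tau$.

For $S=\one$, an endomorphism of $X$ is a pair of scalars. It commutes with $J$
only if the two are equal.

For $S=\tau_2$, a morphism $y$ has the single component $\tau_2\ot\tau\to\tau$.
The component $\tau_2\ot\tau\to\one\ot\tau$ of $d_Sy$ is $-y$, so $d_S$ is
injective.

For $S=\tau$, a morphism $y$ is $y_1$ times the identity on
$\tau\ot\one\to\tau$ and $y_2$ times the cap on $\tau\ot\tau\to\one$. The two
components of $d_Sy$ are
\[
y_1\,1-y_2\,e\quad\text{on }\tau\ot\tau\to\tau\ot\tau,\qquad
y_2-y_1\quad\text{on }\tau\ot\one\to\one\ot\tau .
\]
The first shows that $d_S$ is injective. By Lemma \ref{lem}(i), $J$ is
irreducible.

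The equation $d_\tau y=\chi$ would require $y_1=\alpha$, $y_2=-\alpha^{-1}$ and
$y_2-y_1=1$. This gives $\alpha^2+\alpha+1=0$, which is excluded. By Lemma
\ref{lem}(ii), $J$ is non-exact.

\end{document}
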